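# Phase ordering on small-world rings with few shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noisy phase oscillators with random intrinsic frequencies on a nearest-neighbor ring with a small fraction $P$ of shortcuts. For temperature $T$ and frequency spread $\sigma$, coherence is shown to set in on the scale $P\sim T+\sigma^{2/3}$. From aligned initial phases, and in a stated range of sizes and times, the order parameter of the nonlinear system converges to an explicit function of $\sigma/P^{3/2}$ and $T/P$. For $P\ll T+\sigma^{2/3}$ it tends to zero, however large the network, in the stationary state when $T\ge\sigma$ and in every stable locked state when $T=0$. Frequency locking without phase ordering follows.

---

A few long-range edges turn a ring into a small-world network [1,2] and allow oscillators placed on it to order. Hong, Choi, and Kim [3] simulated oscillators with thermal noise and random frequencies on a nearest-neighbor ring with added shortcuts. They found a threshold in the shortcut fraction $P$ that appears to vanish with the temperature $T$ and the frequency spread $\sigma$. They obtained no law for it, and left open whether frequencies can order when phases do not. For rewired rings they had fitted a critical coupling linear in $1/P$ [4]. Later analytical work treats special cases. The equilibrium problem $\sigma=0$ has been studied by the cavity method [5], and a mean-field argument gives $T_c\propto P$ [6]. In the linear model, perturbation theory gives a mean-square thermal width proportional to $1/P$ [7], and the noiseless order parameter can be expressed through the Laplacian spectrum [8]. The rigorous results known to us concern networks of diverging degree [9], bounded time intervals [10], or identical noiseless oscillators [11]. None locates the onset of order on this network when $\sigma>0$.

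In this paper we determine the scale of that onset for small $P$, together with its scaling function. The scale can be guessed from the linear theory of a chain [12], where $\ell$ sites accumulate a phase variance of order $T\ell+\sigma^2\ell^3$, by setting $\ell\sim1/P$. The difficulty is that the actual dynamics has phase slips and twisted states, and no Gibbs stationary measure. All results below are proved for the full nonlinear equations.

The network is a ring of $N$ vertices with nearest-neighbor edges and $PN$ shortcuts. The ends of the shortcuts are independent and uniform, conditioned on the absence of loops and double edges. This condition has probability $1-O(P)$, so we may drop it when bounding probabilities and nonnegative averages. Let $B$ be the incidence matrix, so that $Bf$ lists the differences of $f$ across the edges. The Laplacian $L=B^{\mathsf T}B$ has eigenvalues $0=\lambda_1<\lambda_2\le\cdots$, and we put $\lambda=\lambda_2$. The Euclidean norm is $|\cdot|$, and $C,c$ denote positive constants.

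With the coupling strength as the unit, the phases obey
$$d\phi=b(\phi)\,dt+\sqrt{2T}\,dW,\qquad b_x=\omega_x+\sum_{y\sim x}\sin(\phi_y-\phi_x).\tag{1}$$
Here $W$ is a standard Brownian motion in $\mathbb R^N$, and the $\omega_x$ are independent centered Gaussians of variance $\sigma^2$. We have $b=\omega-\nabla H$ with $H=-\sum_e\cos(B\phi)_e$. A configuration is *locked* if every $b_x$ equals the mean frequency $\bar\omega$, and *stable* if the Hessian of $H$ is positive semidefinite there. Coherence is measured by
$$m(\phi)=\Big|\frac1N\sum_xe^{i\phi_x}\Big|.\tag{2}$$
Averages over the network and the frequencies are written $[\cdots]$. Averages in the stationary state, which is unique for $T>0$, are written $\langle\cdots\rangle$.

The scaling function lives on a random tree. Take a real line with a root $o$, let independent lines cross it at the points of a Poisson process of rate 2, and repeat on each new line. Let $\mathcal G(y)$ be the minimal Green function of the Laplacian on this tree, with source at $o$. Define
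$$M(s,\tau)=\mathbb E\exp\Big(-\frac{\tau G+s^2Q}{2}\Big),\qquad G=\mathcal G(o),\quad Q=\int\mathcal G(y)^2dy.\tag{3}$$
Both $G$ and $Q$ are positive, and we shall see that they have finite means. We set $M=0$ if $s$ or $\tau$ is infinite.

**Theorem 1.** *Let $P\to0$, $NP\to\infty$, $tP^2\to\infty$, $\sigma/P^{3/2}\to s$, and $T/P\to\tau$, with $s,\tau\in[0,\infty]$. Put $\Lambda=P^{-1/25}$. Assume that $\ln N$, $\sigma/P^{3/2}$, and $T/P$ are at most $\Lambda$, and that $\ln t\le\Lambda$ if $T>0$. If $\phi(0)=0$, then*
$$m(\phi(t))\to M(s,\tau)\quad\text{in probability}.$$
*If $T=0$, then with probability tending to one the solution approaches a stable locked state, and $t=\infty$ is allowed.*

**Theorem 2.** *Put $a=T+\sigma^{2/3}$, and let $a\to0$, $P/a\to0$, and $Na\to\infty$, with no upper bound on $N$. If $T\ge\sigma$, then $[\langle m\rangle]\to0$. If $T=0$, then $[\max m]\to0$, where the maximum is over all stable locked states and is zero if there are none.*

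We begin the proof of Theorem 1 with the spectrum. Let $\mathcal N(\mu)$ count the nonzero eigenvalues of $L$ not exceeding $\mu P^2$. We claim that
$$[\mathcal N(\mu)]\le CNP\sqrt\mu\,e^{-c/\sqrt\mu}\qquad(\mu>0).\tag{4}$$
This is an upper bound of the form predicted by Monasson [13].

Adding edges raises eigenvalues, so the spectrum of the ring gives $\mathcal N(\mu)\le NP\sqrt\mu/2$, and only small $\mu$ needs an argument. Put $\ell=\lfloor(11P\sqrt\mu)^{-1}\rfloor$ and $K=P\ell$, which is of order $\mu^{-1/2}$. If $\ell>N$, the ring bound gives $\mathcal N=0$. Otherwise cut the ring into $n\le N/\ell$ arcs of between $\ell$ and $2\ell$ vertices.

Let $A=\sum_kA_k$ be the Laplacian that the shortcuts induce on the arcs, restricted to vectors of zero sum. The $A_k$ are independent, with $0\le A_k\le2$ and $[A_k]\ge2\ell/N$. For independent symmetric matrices one has $[\operatorname{tr}e^{\sum X_k}]\le\operatorname{tr}\exp\sum\ln[e^{X_k}]$ (Lemma 3.4 of Ref. [14]). Since $e^{-A_k/2}\le1-(1-e^{-1})A_k/2$, this gives
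$$[\operatorname{tr}e^{-A/2}]\le ne^{-(1-1/e)K}.$$
Thus $A$ has on average at most $ne^{-K/8}$ eigenvalues below $K$.

Call an arc heavy if it contains more than $8K$ shortcut ends. The number of ends in an arc is binomial with mean at most $4K$, so the heavy arcs contain on average at most $CnKe^{-cK}$ ends in all. For a function $f$ on the vertices, let $\bar f_i$ be its mean on arc $i$, and $\mathcal E_i$ the sum of its squared differences along that arc. Then $(f_x-\bar f_i)^2\le2\ell\mathcal E_i$ on the arc.

Require that $\bar f$ have zero sum and be orthogonal to the eigenvectors of $A$ with eigenvalue below $K$. Require also that $f_x=\bar f_i$ at each shortcut end in a heavy arc. Under these conditions
$$K|\bar f|^2\le\bar f\cdot A\bar f\le3\sum_{\rm shortcuts}(f_x-f_y)^2+48K\ell\sum_i\mathcal E_i\le48K\ell|Bf|^2,$$
and hence
$$|f|^2\le2\ell|\bar f|^2+4\ell^2\sum_i\mathcal E_i\le100\ell^2|Bf|^2.$$
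As $\mu P^2<1/(100\ell^2)$, the min-max principle bounds $\mathcal N(\mu)+1$ by the number of linear conditions imposed. This proves Eq. (4).

Writing $\mu_k=\lambda_k/P^2$, we deduce
$$\frac1{NP}\Big[\sum_{k\ge2}\mu_k^{-p}\Big]\le C\quad(p=1,2,3),\qquad\lambda\ge c\Big(\frac{P}{\ln NP}\Big)^2,\tag{5}$$
where the second bound holds with probability tending to one. With such probability the maximal degree $\Delta$ is also at most $\Lambda+2$, because $N(2P)^\Lambda\to0$.

We next compare Eq. (1), with real-valued phases, to the linear equation
$$d\psi=(\omega-L\psi)\,dt+\sqrt{2T}\,dW,\qquad\psi(0)=0,$$
driven by the same $\omega$ and $W$. Put $\xi=B\psi$, and let $\beta_{ek}$ be the difference of the $k$th normalized eigenvector across the edge $e$. Then $\sum_k\beta_{ek}^2=2$. Also $\sum_{k\ge2}\beta_{ek}^2/\lambda_k\le1$, since this sum is the effective resistance across $e$.

The thermal part of $\xi_e$ is therefore a Gaussian process of variance at most $T$, whose increment over a time $h$ has variance at most $6Th$. By Dudley's bound and Gaussian concentration, its maximal modulus on a unit time interval exceeds $C\sqrt T(1+y)$ with probability at most $e^{-y^2}$.

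The time derivative of the frequency part of $\xi_e$ is a centered Gaussian of standard deviation $\sigma(\sum_k\beta_{ek}^2e^{-2\lambda_kt})^{1/2}$. The Cauchy–Schwarz inequality with weight $e^{\lambda t}$ bounds the time integral of this quantity by $\sigma/\sqrt\lambda$. The maximal modulus of the frequency part over all times thus has $L^p$ norm at most $\sigma\sqrt{p/\lambda}$.

Take $y=2\sqrt\Lambda$ and $p=2\Lambda$, and sum over edges and unit intervals. With probability tending to one,
$$\sup_{t'\le t}|\xi(t')|_\infty\le C\sqrt\Lambda\,\big(\sqrt T+\sigma/\sqrt\lambda\big)\le CP^{1/2}\Lambda^{5/2}.\tag{6}$$

As long as $|B\phi|_\infty\le\pi/3$, the difference $u=\phi-\psi$ satisfies
$$\dot u=-B^{\mathsf T}\gamma Bu+B^{\mathsf T}(\xi-\sin\xi),$$
where $\gamma(t)$ is diagonal with entries in $[1/2,1]$. Fix a vertex $x$ and a time $t_1$ in this period, and let $p(r)$ solve $\partial_rp=-B^{\mathsf T}\gamma(t_1-r)Bp$ with $p(0)=\delta_x$. Then $p$ is a probability vector, and by duality
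$$|u_x(t_1)|\le\tfrac16\sup|\xi|_\infty^3\int_0^{t_1}|Bp|_1\,dr.$$

We bound the integral by a standard entropy argument [15]. The entropy of $p$ lies between $0$ and $\ln N$. Its growth rate is at least
$$\frac12\sum_{\{y,w\}\ \rm edge}\frac{(p_y-p_w)^2}{p_y+p_w}\ge\frac{|Bp|_1^2}{2\Delta}.$$
Times $r\le8\lambda^{-1}\ln N$ hence contribute at most $4\sqrt{\Delta/\lambda}\,\ln N$. Later times contribute at most 1, since $|Bp|_1\le\Delta\sqrt Ne^{-\lambda r/2}$ and $\lambda\ge16/N^2$. The integral is thus at most $C\Lambda^{5/2}/P$, and Eq. (6) gives
$$|\phi-\psi|_\infty\le CP^{1/2}\Lambda^{10}=CP^{1/10}.\tag{7}$$
It follows that $|B\phi|_\infty$ never reaches $\pi/3$. So Eq. (7) holds up to time $t$, and $m(\phi)-m(\psi)\to0$.

At $T=0$ the argument covers all times. The velocity then obeys $\ddot\phi=-B^{\mathsf T}\operatorname{diag}(\cos B\phi)B\dot\phi$ with all cosines at least $1/2$, so every $\dot\phi_x$ converges exponentially to $\bar\omega$. The limit of $\phi-\bar\omega t$ is a stable locked state.

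It remains to evaluate $m(\psi)$, first for finite $s$ and $\tau$. Given the network, $\psi$ minus its spatial mean is a centered Gaussian vector. Its covariance, on vectors of zero sum, is
$$\mathcal C=T\,\frac{1-e^{-2tL}}{L}+\sigma^2\,\frac{(1-e^{-tL})^2}{L^2}.\tag{8}$$
By the Gaussian Poincaré inequality and Eq. (5), the complex average in Eq. (2), taken for this vector, has variance at most $\|\mathcal C\|/N\le C(\ln NP)^4/(NP)\to0$. Therefore
$$m(\psi)-\frac1N\sum_xe^{-\mathcal C_{xx}/2}\to0$$
in probability.

For $z>0$ put $R_x(z)=P\,(L+zP^2)^{-1}_{xx}$, so that $-R_x'(z)=P^3(L+zP^2)^{-2}_{xx}$. Comparing the two matrices eigenvalue by eigenvalue and using Eq. (5), we find
$$\frac1N\Big[\sum_x\Big|\mathcal C_{xx}-\frac TPR_x(z)+\frac{\sigma^2}{P^3}R_x'(z)\Big|\Big]\le C\Big(z+\frac1{tP^2}+\frac{z^{-1}+z^{-2}}{NP}\Big).\tag{9}$$

The quantity $R_x(z)$ is essentially local, because
$$\frac1{R_x(z)}=\frac1P\min_{f_x=1}\big(|Bf|^2+zP^2|f|^2\big).$$
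Indeed, multiply the minimizer by a cutoff that falls linearly to zero at distance $r/P$ from $x$. For fixed $r$, the degrees in this ball are at most three with probability tending to one. Restricting $f$ to the ball then raises the minimum by a factor of at most $(1+C/(r\sqrt z))^2$.

In units of $1/P$, the shortcut ends along the ring converge to a Poisson process of rate 2. Each shortcut has vanishing length and, since $NP\to\infty$, leads to an unexplored part of the ring. The ball thus converges to the ball of radius $r$ in the tree of Eq. (3), as in the branching approximation of Ref. [16]. Two independent roots give independent copies. On this finite tree the restricted minimum converges to its continuum counterpart, the minimum of $\int(f'^2+zf^2)$.

Letting $r\to\infty$, we obtain $R_x(z)\to R(z)=\mathcal G_z(o)$ in distribution, jointly in $z$, where $\mathcal G_z$ is the Green function with killing rate $z$. By convexity the derivatives converge too, to $R'(z)=-\int\mathcal G_z^2$. Independence for two roots shows that spatial averages of bounded continuous functions of $(R_x,R_x')$ converge in probability to their means on the tree.

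As $z\downarrow0$, $R(z)$ increases to $G$ and $-R'(z)$ increases to $Q$. Both limits have finite means, by Eq. (5) and Fatou's lemma. Letting $z\downarrow0$ in Eq. (9) now yields $m(\psi)\to M(s,\tau)$.

Finally, the mean of $m(\psi)^2$ on a given network is
$$N^{-2}\sum_{x,y}\exp\{-\tfrac12\operatorname{Var}(\psi_x-\psi_y)\},$$
which decreases with both $\sigma$ and $T$. The case of infinite $s$ or $\tau$ follows by comparison with large finite values. This proves Theorem 1.

We turn to Theorem 2, where the network may be arbitrarily large and phase slips cannot be excluded. The tool is integration by parts against the stationary measure, in the spirit of the entropy method [17] and the Mermin–Wagner argument [18].

Suppose first that $T\ge\sigma$, and let $\rho$ be the stationary density, which is smooth and positive on the torus. The current velocity $v=b-T\nabla\ln\rho$ satisfies $\operatorname{div}(\rho v)=0$. For periodic Lipschitz vector fields $X$ and functions $F$, we therefore have
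$$\langle X\cdot v\rangle=\langle X\cdot b+T\operatorname{div}X\rangle,\qquad\langle v\cdot\nabla F\rangle=0.\tag{10}$$
Put $\Omega=\langle v\rangle$, $d_x=\langle v_x^2\rangle$, and $D=\sum_xd_x$. By rotation invariance of the ensemble, $d=[d_x]$ does not depend on $x$. Taking $F=H+T\ln\rho$ gives
$$D=\omega\cdot\Omega,\qquad|\Omega|^2\le D.\tag{11}$$

Along the ring write $\eta_x=\phi_{x+1}-\phi_x\in(-\pi,\pi]$ and $I_x=\sin\eta_x$. Consider an edge $(x,x+1)$ whose ends both have degree two. Put $w=\delta_{x+1}-\delta_x$ and $Y=w\cdot b$. The derivative of $Y$ along $w$ is
$$\kappa=-4\cos\eta_x-\cos\eta_{x+1}-\cos\eta_{x-1}.$$
For a function $0\le g(\eta_x)\le1$, the field $X=g^2Yw$ in Eq. (10) gives
$$\langle g^2Y\,w\cdot v\rangle=\langle g^2Y^2\rangle+T\langle g^2\kappa\rangle+4T\langle gg'Y\rangle.$$
Absorbing the two cross terms into $\langle g^2Y^2\rangle$, we obtain
$$\langle g^2\kappa\rangle\le\frac{d_x+d_{x+1}}{T}+8T\langle g'^2\rangle.\tag{12}$$

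Call the edge *inverted* if $\cos\eta_x\le-7/8$, and let $\pi_x$ be the stationary probability of this event. Take $g=\zeta^3$, where the smooth cutoff $\zeta$ equals one on that event and vanishes for $\cos\eta_x\ge-3/4$. On its support $\kappa\ge1$. Moreover $8Tg'^2\le CT\zeta^4\le\frac12\zeta^6+C'T^3$. Hence
$$\pi_x\le2(d_x+d_{x+1})/T+CT^3.\tag{13}$$

Now let $h(\eta_x)$ be a smooth function of mean one on the circle, supported in the inverted range. Then $1-h$ is the derivative of a periodic function, so Eq. (10) gives $\Omega_{x+1}-\Omega_x=\langle h\,w\cdot v\rangle$. The Cauchy–Schwarz inequality and Eq. (13) yield
$$|\Omega_{x+1}-\Omega_x|\le C\,\frac{d_x+d_{x+1}}{\sqrt T}+CT^{3/2}\sqrt{d_x+d_{x+1}}.\tag{14}$$

This bound on the slip rate improves the bound $d\le\sigma^2$ implied by Eq. (11). Fix $k\ge1$ and put $\ell=\lceil k/a\rceil$. Cut the ring at every $\ell$th edge and at every edge adjacent to a shortcut. There remain at most $N/\ell+1+4PN$ pieces.

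Let $\hat\omega$ be the piecewise average of $\omega$, and $q_x$ the partial sum of $\omega-\hat\omega$ up to $x$ within its piece. Given the network, $q_x$ is a centered Gaussian of variance at most $\sigma^2\ell$. Summation by parts over the uncut edges gives
$$D=\hat\omega\cdot\Omega-\sum_xq_x(\Omega_{x+1}-\Omega_x).$$
Where $|q_x|\le c\sqrt T$ we use Eq. (14), choosing $c$ so that its first term contributes at most $D/2$. Elsewhere we use $|\Omega|^2\le D$. The result is
$$D\le C\Big(|\hat\omega|^2+T^3|q|^2+\sum_xq_x^2\,\mathbf 1\{|q_x|>c\sqrt T\}\Big).$$
Averaging, with a Gaussian moment bound for the last sum, we find
$$d\le C\sigma^2\Big(\frac1\ell+\frac1N+P+T^3\ell+\ell\Big(\frac{\sigma^2\ell}T\Big)^6\Big).$$
Since $\sigma\le T\le a$ and $\sigma\le a^{3/2}$, the last two terms in the bracket are $O(a^2)$. The constant $C$ does not depend on $k$, which is arbitrary. We conclude that $d\le\sigma^2a\cdot o(1)$, and so
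$$d=o(a^4),\qquad d/T=o(a).\tag{15}$$

We now show that a typical block of $\ell=\lceil k/a\rceil$ sites is incoherent when $k$ is large. Put $S=\ell^{-1}\sum_{x=0}^{\ell-1}e^{i\phi_x}$. Averaging over translates gives $[\langle m\rangle]\le[\langle|S|\rangle]$.

The vertices $-1,\dots,2\ell+1$ all have degree two, except with probability $O(P\ell)\to0$. Let $\mathsf E$ denote the average $[\langle\cdots\rangle]$ restricted to this event, and $\|\cdot\|$ the corresponding $L^2$ norm. Implied constants may depend on $k$. By Eqs. (13) and (15), each edge of the block is inverted with probability $o(a)$.

For $f$ supported on these vertices, put $\nabla f_x=f_{x+1}-f_x$ and
$$Y_f=f\cdot b=f\cdot\omega-\sum_xI_x\nabla f_x.$$
The derivative of $Y_f$ along $f$ is at least $-|\nabla f|^2$, and $\|f\cdot v\|\le|f|_1\sqrt d$. The field $X=Y_ff$ in Eq. (10) therefore gives
$$\|Y_f\|\le|f|_1\sqrt d+\sqrt T\,|\nabla f|.\tag{16}$$

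Let $f$ be the indicator of $(x,y]$, with $-1\le x<y\le\ell$. Then $Y_f=f\cdot\omega+I_y-I_x$, and each $L^p$ norm of $f\cdot\omega$ is $O(a)$. Thus $\|Y_f\|$ and $\|I_y-I_x\|$ are $O(a^{1/2})$. So is $\|Y_f^2\|$, because $Y_f^2\le2(f\cdot\omega)^2+4|I_y-I_x|$. The field $X=Y_f|Y_f|f$ gives
$$\mathsf E|Y_f|^3\le\|Y_f^2\|\,\|f\cdot v\|+4T\|Y_f\|,$$
and we arrive at
$$\mathsf E|I_y-I_x|^3=O(a^{3/2}).\tag{17}$$

By passing to subsequences, it suffices to treat the cases $T/a\to\tau_0>0$ and $T/a\to0$.

In the first case thermal noise destroys the coherence. For $0\le x<y<\ell$, let $f$ be the tent of height one and half-width $r=y-x$ centered at $y$. With $F=e^{i(\phi_y-\phi_x)}$ and $X=Ff$, Eq. (10) reads $iT\langle F\rangle=\langle F\,(f\cdot v-Y_f)\rangle$. By Eq. (16),
$$|\mathsf EF|\le\frac{2r\sqrt d}{T}+\sqrt{\frac2{Tr}}.$$
The first term tends to zero by Eq. (15). Summing over pairs gives $\limsup\mathsf E|S|^2\le C(k\tau_0)^{-1/2}$.

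In the second case $\sigma^{2/3}\ell\to k$, and the random frequencies destroy the coherence. Put $\theta=\arcsin I_0$. Telescoping $e^{i\phi_{x+1}}-e^{i\phi_x}$ over the block, and using $|e^{i\theta}-1|\ge|I_0|$, gives
$$|I_0|\,|S|\le\frac2\ell+\frac1\ell\sum_{x=0}^{\ell-1}|e^{i\eta_x}-e^{i\theta}|.\tag{18}$$
We distinguish three ranges of the current $I_0$.

(i) Suppose $|I_0|>1/4$. Put $\nu_x=\max(-\cos\eta_x,0)$. The inequality $\big||\cos\eta_x|-|\cos\eta_y|\big|\le\sqrt{2|I_x-I_y|}$ shows that, wherever $\nu_x>0$,
$$\kappa\ge2\nu_x-\sqrt{2|I_{x+1}-I_x|}-\sqrt{2|I_{x-1}-I_x|}.$$
Equation (12) with $g=\nu_x$, together with Eqs. (15) and (17), then gives $\mathsf E\nu_x^3\to0$ uniformly in $x$. Each summand in Eq. (18) is at most $|I_x-I_0|+\sqrt{2|I_x-I_0|}+2\nu_x$. This range thus contributes $o(1)$ to $\mathsf E|S|$.

(ii) Suppose $a^{2/5}<|I_0|\le1/4$. If $|I_x-I_0|\le1/8$, then $|\cos\eta_x|>7/8$, so either the edge is inverted or $\eta_x=\arcsin I_x$. Each summand in Eq. (18) is therefore at most $C|I_x-I_0|$ unless the edge is inverted. This range contributes $O(a^{1/2-2/5})$.

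(iii) Suppose $|I_0|\le a^{2/5}$. On an edge that is not inverted, $|\eta_x-I_x|\le C|I_x|^3$. By Eq. (17), the mean of $\sum_{x<\ell}|\eta_x-I_x|$ over this range is at most
$$C\ell\{a^{6/5}+O(a^{3/2})+o(a)\}\to0.$$
Let $f^x$ be supported in $(0,\ell)$, with $\nabla f^x_y=\mathbf 1\{y<x\}-x/\ell$ for $0\le y<\ell$. Put $\chi_x=f^x\cdot\omega$ and $\alpha=\ell^{-1}\sum_{y<\ell}I_y$. Then
$$\sum_{y<x}I_y=\alpha x+\chi_x-Y_{f^x},\qquad\|Y_{f^x}\|\le\ell^2\sqrt d+\sqrt{T\ell}\to0.$$
Hence $\phi_x=\phi_0+\alpha x+\chi_x$ modulo $2\pi$, up to an error that vanishes in mean. The contribution of this range is at most $[S_*]+o(1)$, where
$$S_*=\sup_\alpha\Big|\frac1\ell\sum_{x<\ell}e^{i(\chi_x+\alpha x)}\Big|.$$

To bound $S_*$ we use Weyl differencing. Put $U_j=\sum_{x<\ell-j}e^{i(\chi_{x+j}-\chi_x)}$. Expanding the square and applying the Cauchy–Schwarz inequality gives $S_*^4\le4\ell^{-3}\sum_{j=0}^{\ell-1}|U_j|^2$.

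The second difference of $\chi$ is $-\omega$. For $r=|x-y|$ and $j,r\ge1$, the combination $\chi_{x+j}-\chi_x-\chi_{y+j}+\chi_y$ thus involves at most $j+r$ frequencies, with coefficients summing to $\pm jr$. Its variance is at least $\sigma^2j^2r^2/(j+r)\ge\frac12\sigma^2\min(j,r)^3$. Consequently
$$[S_*^4]\le\frac8{\ell^2}\sum_{j,r=0}^{\ell-1}e^{-\sigma^2\min(j,r)^3/4}\le\frac C{\sigma^{2/3}\ell}\to\frac Ck.$$
In both cases, letting $k\to\infty$ proves $[\langle m\rangle]\to0$.

For $T=0$, replace the stationary average by evaluation at a stable locked state that maximizes $|S|$, restricting to the event that such states exist. Every component of $v=b$ equals $\bar\omega$, so we may take $d=\sigma^2/N=o(a^4)$. The first identity in Eq. (10) is trivial, and Eqs. (16) and (17) follow as before. Stability in the direction $w$ means $\kappa\le0$, which replaces Eq. (12) and excludes inverted edges. The argument of the second case then applies unchanged. This proves Theorem 2.

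We now describe the resulting phase diagram. The function $M$ is continuous and strictly decreasing in each variable, and tends to zero at infinity. Near the origin,
$$1-M(s,\tau)\simeq\tfrac12\big(\tau\,\mathbb EG+s^2\,\mathbb EQ\big).$$
Under the conditions of Theorem 1, every level surface $m=m_0$ with $0<m_0<1$ therefore lies at
$$P\asymp\frac TJ+\Big(\frac\sigma J\Big)^{2/3},\tag{19}$$
where the coupling strength $J$ has been restored. At $T=0$, appreciable coherence requires $J\gtrsim\sigma P^{-3/2}$. A coupling proportional to $\sigma/P$, the form fitted in Ref. [4], does not suffice on this network as $P\to0$, whichever stable locked state is reached.

Since $M>0$ for all finite arguments, the ordering in Theorem 1 is a smooth crossover. Its shape is fixed by the series and parallel rules on the tree. Let $\Gamma$ be the conductance of a half-tree, and $V$ the integral of the squared potential when its root is held at one. Then, in distribution,
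$$\frac1\Gamma=l+\frac1{\Gamma_1+\Gamma_2+\Gamma_3},\qquad V=\int_0^l(1-\Gamma y)^2dy+(1-\Gamma l)^2(V_1+V_2+V_3).$$
Here $l$ is exponential with rate 2, and the $(\Gamma_i,V_i)$ are independent copies of $(\Gamma,V)$. Joining two independent half-trees gives $G=1/(\Gamma+\Gamma')$ and $Q=G^2(V+V')$.

The diagram also contains the frequency order conjectured as a possibility in Refs. [3,4]. Take $T=0$ and $P^{3/2}\ll\sigma\le\Lambda P^{3/2}$, with $N$ as in Theorem 1. All oscillators then lock to a common frequency, while $m\to0$. By Theorem 2, no other stable locked state is coherent either. Locking without phase order has recently been found in chains with specially correlated frequencies [19]; here it occurs for independent ones.

In summary, we have shown that coherence on a nearest-neighbor ring with few shortcuts develops on the scale $P\sim T+\sigma^{2/3}$, and have obtained its scaling function for aligned initial phases. Well below this scale the order parameter tends to zero for arbitrarily large networks, in the stationary state with $T\ge\sigma$ and in all stable locked states without noise. The theorems locate the passage of $m$ from near zero to near one; they do not establish a sharp transition at fixed parameters or its critical exponents. On the ordered side they require $\ln N\le P^{-1/25}$ and, for $T>0$, times up to $\exp(P^{-1/25})$. The order of the stationary state above the scale (19), and its behavior for $0<T<\sigma$, remain open.

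---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] M. E. J. Newman and D. J. Watts, Phys. Lett. A **263**, 341 (1999).

[3] H. Hong, M. Y. Choi, and B. J. Kim, Phys. Rev. E **65**, 047104 (2002), cond-mat/0203177.

[4] H. Hong, M. Y. Choi, and B. J. Kim, Phys. Rev. E **65**, 026139 (2002), cond-mat/0110359.

[5] N. S. Skantzos, I. Pérez Castillo, and J. P. L. Hatchett, cond-mat/0508609.

[6] M. Dupont and N. Laflorencie, arXiv:2102.04919.

[7] B. Kozma, M. B. Hastings, and G. Korniss, Phys. Rev. Lett. **92**, 108701 (2004), cond-mat/0309196.

[8] P. S. Skardal, D. Taylor, and J. Sun, Phys. Rev. Lett. **113**, 144101 (2014).

[9] S. Delattre, G. Giacomin, and E. Luçon, arXiv:1607.05224; F. Coppini, arXiv:1908.01520.

[10] R. I. Oliveira, G. H. Reis, and L. M. Stolerman, arXiv:1812.11924.

[11] P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz, and A. Townsend, arXiv:2210.12788.

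[12] H. Hong, H. Park, and M. Y. Choi, Phys. Rev. E **72**, 036217 (2005); for locking in chains see S. H. Strogatz and R. E. Mirollo, Physica D **31**, 143 (1988).

[13] R. Monasson, Eur. Phys. J. B **12**, 555 (1999).

[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[15] See, e.g., I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin, Ann. Probab. **43**, 2332 (2015).

[16] A. D. Barbour and G. Reinert, Random Struct. Algorithms **19**, 54 (2001).

[17] R. Holley and D. Stroock, J. Funct. Anal. **42**, 29 (1981).

[18] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[19] H. Ikeda, arXiv:2612.33099.
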